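# The colour-degree threshold for perfect rainbow clique tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotically sharp edge-coloured Hajnal–Szemerédi theorem for every sufficiently large clique size $r$. If $n$ is large and divisible by $r$, then minimum colour degree $\bigl(1-\frac1{2r-3}+o(1)\bigr)n$ forces a partition of the vertex set into rainbow copies of $K_r$. The constant is best possible. This solves the tiling problem of Lo and Williams for all but finitely many $r$.

## 1. Introduction

The *minimum colour degree* $\delta^c(G)$ of an edge-coloured graph is the least number of distinct colours on the edges at a vertex. A *perfect rainbow $K_r$-tiling* is a partition of the vertex set into copies of $K_r$, each with distinctly coloured edges. Different copies may share colours. Let $\delta_r$ be the infimum of all $\delta$ such that $\delta^c(G)\ge\delta n$ forces such a tiling whenever the order $n$ is large and divisible by $r$. For uncoloured graphs, the corresponding threshold is $1-1/r$, by the Hajnal–Szemerédi theorem.

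**Previous results.** H. Li [9] proved that $\delta^c(G)>n/2$ forces a rainbow triangle. Czygrinow, Molla, Nagle and Oursler [4] extended this to cycles. Czygrinow, Molla and Nagle [3] showed that the threshold for one rainbow $K_r$ is the Turán threshold $1-1/(r-1)$. Lo and Williams [12] studied perfect tilings and proved

$$
1-\frac{r-1}{r^2-2}\ \le\ \delta_r\ \le\
\begin{cases}5/6,& r=3,\\ 0.9099\ldots,& r=4,\\ 1-\dfrac1{r(2r-3)},& r\ge5.\end{cases}
$$

These bounds place $1-\delta_r$ only between roughly $1/(2r^2)$ and $1/r$. The later sharp results of Liu, Ning and Tian [10] and of Chen and Li [1] concern packings of triangles and odd cycles that are far from spanning. To my knowledge, the upper bounds above have not been improved, and $\delta_r$ was not known for any $r\ge3$.

**New results.**

**Theorem 1.** There is an absolute constant $r_0$ such that, for all $r\ge r_0$,
$$\delta_r=1-\frac1{2r-3}.$$

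**Theorem 2.** For every $r\ge3$, we have $1-\frac1{2r-3}\le\delta_r\le1-\frac1{6r}$.

Theorem 2 improves the previous upper bound for every $r\ge5$. Both theorems also hold with "properly coloured" in place of "rainbow". The constant $r_0$ given by the proof is very large, and the value of $\delta_r$ for small $r$ remains open. Some restriction on $r$ is necessary in Theorem 1, since $\delta_3\ge5/7$.

**Method.** One ingredient resembles the restriction argument of [4], which extends Li's proof. There, colour repetitions are recorded as arcs of an auxiliary digraph and counted in two ways. The obstructions caused by a repeated colour are then repaid by the extra neighbours that repetition provides.

A similar exchange occurs for cliques. Each vertex has a fixed allowance of non-edges and repeated colours. A vertex that spends part of this allowance on a set of troublesome vertices has correspondingly fewer conflicts elsewhere. This gain drives Lemmas 6 and 7 and the absorption step. The conversion to a digraph comes from [3], and the outer framework of fractional tilings and absorption follows [12].

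**The lower bound.** We adapt the tournament colourings of [3]. Let $n$ be large and put $k=\lfloor n/(2r-3)\rfloor$. Take a vertex $x$ and disjoint sets $A_1,\dots,A_{r-2}$ of $2k+1$ other vertices each. Put a regular tournament on each $A_i$.

Give each $a\in\bigcup A_i$ its own colour, and use it on $xa$ and on all tournament edges directed into $a$. The vertex $x$ has no further neighbours. Join all remaining pairs not containing $x$, using distinct new colours.

The colour degree of $x$ is $(r-2)(2k+1)$, and every other colour degree is at least $n-1-k$. Hence $\delta^c\ge(1-\frac1{2r-3})n-r$. Any $K_r$ through $x$ contains two vertices $a'\to a$ of the same $A_i$, and $xa$ and $a'a$ have the same colour. So $x$ lies in no properly coloured $K_r$. This proves the lower bounds in both theorems.

## 2. Good sets

A *system* consists of a finite set $V$, a real number $\Delta$, and sets $M(v)\subseteq V$ with $v\in M(v)$ and $|M(v)|\le\Delta$. We say that $v$ *misses* the vertices of $M(v)$, and we write $M(C)=\bigcup_{v\in C}M(v)$.

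A set $K$ is *good* if

- no two distinct vertices of $K$ miss each other, and
- each vertex of $K$ misses at most one other vertex of $K$.

Subsets of good sets are good. We use the notation
$$\mu(X)=\frac{|X|}{\Delta},\qquad \int_X f=\frac1\Delta\sum_{v\in X}f(v),\qquad f(K)=\sum_{v\in K}f(v),$$
and call $\mu(X)$ the *mass* of $X$. Put $N=\mu(V)$ and $m(v)=\mu\{z:v\in M(z)\}$. Then $\mu(M(v))\le1$, and double counting gives $\int_V m\le N$.

The first lemma is a form of the multigraph Turán theorem in [2]. We prove it by the Motzkin–Straus method. For $A_1\subseteq A\subseteq V$ with $A\neq\emptyset$, define
$$T(A,A_1)=\frac{\mu(A)^2}{\int_A\bigl(1+\mathbf 1_{A_1}(z)\bigr)\,\mu(M(z)\cap A)\,dz}.$$

**Lemma 3.** There is a good set $Q\subseteq A$ with $|Q|\ge T(A,A_1)$ such that no vertex of $Q\cap A_1$ misses another vertex of $Q$.

*Proof.* Let $\pi=1$ on $A_1$ and $\pi=1/2$ on $A\setminus A_1$. Put
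$$J(v,z)=\pi(v)\mathbf 1[z\in M(v)]+\pi(z)\mathbf 1[v\in M(z)].\tag{1}$$
Choose a probability vector $(x_v)_{v\in A}$ minimising $\sum_{v,z}J(v,z)x_vx_z$. Let $\Lambda$ be the minimum and $P$ the support. The uniform vector shows that $\Lambda\le1/T(A,A_1)$. By minimality, $\sum_zJ(v,z)x_z=\Lambda$ for each $v\in P$.

Among the sets $Q\subseteq P$ maximising $|Q|-\sum_{\{v,z\}\in\binom Q2}J(v,z)$, take an inclusion-minimal one. Deleting a vertex shows that $\sum_{z\in Q-v}J(v,z)<1$ for each $v\in Q$. This gives goodness and the condition on $A_1$.

Adding a vertex shows that $\sum_{v\in Q}J(v,z)\ge1$ for $z\in P\setminus Q$. The same holds for $z\in Q$, since $J(z,z)\ge1$. Averaging with weights $x_z$ gives $|Q|\Lambda\ge1$. ∎

The next lemma is a weighted counterpart. Its proof is inspired by the use of Perron weights in majority colouring [5, 7].

**Lemma 4.** Let $W\subseteq V$, and let sets $M'(v)$ of any size satisfy $v\in M'(v)\subseteq W$ for $v\in W$. Suppose that functions $\lambda>0$ and $f\ge0$ on $W$ satisfy
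$$\int_{M'(v)}\Bigl(f(v)\frac{\lambda(z)}{\lambda(v)}+f(z)\Bigr)dz\le2\qquad(v\in W).\tag{2}$$
Then for every $w:W\to[0,\infty)$ there is a set $K\subseteq W$, good with respect to $M'$, with $w(K)\ge\int_Wfw$.

*Proof.* For $\pi\ge0$, define $J$ by (1) with $M'$ in place of $M$, and put $E(v)=\int_WJ(v,z)\lambda(z)\,dz$. Then $E(v)=\sum_zD_{vz}\pi(z)$ for a nonnegative matrix $D$ with positive diagonal. The map
$$\pi(v)\mapsto\max\Bigl\{0,\ \Bigl(w(v)-\sum_{z\ne v}D_{vz}\pi(z)\Bigr)\big/D_{vv}\Bigr\}$$
sends $\prod_v[0,w(v)/D_{vv}]$ continuously to itself. By Brouwer's theorem it has a fixed point $\pi$. For this $\pi$ we have $E\ge w$, with equality on the support of $\pi$.

Among subsets of this support, take an inclusion-minimal maximiser $K$ of $2\pi(K)-\sum_{\{v,z\}\in\binom K2}J(v,z)$. As before,
$$\sum_{z\in K-v}J(v,z)<2\pi(v)\quad(v\in K),\qquad \sum_{v\in K}J(v,z)\ge2\pi(z)\quad(z\in W).$$
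By the first inequality, no vertex misses two others in $K$. It also excludes a pair missing each other, when applied to the member with smaller $\pi$. So $K$ is good.

The second inequality gives $w(K)=E(K)\ge2\int\pi\lambda$. Finally,
$$\int fw\le\int fE=\int\pi(v)\lambda(v)\int_{M'(v)}\Bigl(f(v)\frac{\lambda(z)}{\lambda(v)}+f(z)\Bigr)dz\,dv\le2\int\pi\lambda.\qquad∎$$

From now on, put $p=0.501$. The next lemma spreads a set evenly over good sets of bounded cost.

**Lemma 5.** Let $H\subseteq V$ and let $s:H\to[0,\infty)$ satisfy $\int_Hs\le0.65$. Call a good set $C\subseteq H$ *admissible* if $|C|=1$ or $s(C)\le1$. There is a random admissible set $C$ with $\Pr(v\in C)=p/\Delta$ for every $v\in H$.

*Proof.* Admissible sets are closed under taking subsets. By linear programming duality, it therefore suffices to show that $\int_Hd\le1/p$ whenever $d\ge0$ and $d(C)\le1$ for every admissible $C$.

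Put $e=d-\frac32s$ and
$$R=\{v:e(v)>0,\ s(v)\le\tfrac12\},\qquad B=\{v:e(v)>0,\ s(v)>\tfrac12\}.$$
Then $b:=\mu(B)\le1.3$. Since singletons are admissible, $e\le1/4$ on $B$.

Every good $K\subseteq R$ is admissible. Otherwise, take a minimal $K'\subseteq K$ with $s(K')>1$. It has at least three elements. Deleting one of least cost leaves a set $K''$ with $2/3<s(K'')\le1$. Then $d(K'')>\frac32s(K'')>1$, a contradiction. In particular, $e(K)\le d(K)\le1$.

Now let $K+x$ be good, where $K\subseteq R$ and $x\in B$. If $s(K+x)\le1$, then $e(K+x)\le1-\frac34$. Otherwise $e(K+x)\le d(K)+d(x)-\frac32\le\frac12$. So the function $w=e+\frac12\mathbf 1_B$ has sum at most $1$ on every good subset of $R\cup B$ with at most one vertex in $B$.

Apply Lemma 4 to $W=R\cup B$ with the following choices:

- on $R$, take $M'(v)=M(v)\cap W$ and $f=\lambda=1$;
- on $B$, take $M'(v)=(M(v)\cap W)\cup B$, $f=5/16$ and $\lambda=27/16$.

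For $v\in R$, the integrand in (2) equals $2$. For $v\in B$, the integral is at most $\frac58b+\frac{32}{27}<2$. Thus (2) holds. The set given by Lemma 4 is good and has at most one vertex in $B$, so
$$\int_Re+\frac5{16}\Bigl(\int_Be+\frac b2\Bigr)\le1.$$
Since $\int_Be\le b/4$, we get $\int_We\le1+b/64$. Hence
$$\int_Hd\le\frac32(0.65)+1+\frac{1.3}{64}<1.996<\frac1p.\qquad∎$$

## 3. Extending good sets

In this section, $r$ is sufficiently large, $2r-3<N\le2r$, and $\Delta\ge100$.

For $\Pi\subseteq V$, let $F_\Pi$ be the set of vertices $x$ for which no good $r$-set contains $x$ and has all its other vertices in $\Pi$.

**Lemma 6.** If $\mu(\Pi)=\sigma N$ with $\sigma\ge0.71$, then
$$\mu(F_\Pi)\le\frac{N}{N-6}(1-\sigma).$$
In particular, every vertex lies in a good $r$-set.

*Proof.* We prove the bound for every $F\subseteq F_\Pi$ with mass $b\in(0,1/3]$. This suffices: the right side is less than $0.3$, and any set of mass more than $1/3$ has a subset with mass in $[0.3,1/3]$.

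Put $\zeta(z)=\mu(M(z)\cap F)/b\in[0,1]$. For $x\in F$, define
$$g_x(z)=\begin{cases}2b\zeta(z),&x\in M(z),\\ b(3+\zeta(z)),&x\notin M(z).\end{cases}$$
Then $0\le g_x\le4b$. Since $b\le1/3$,
$$\bigl(1+\mathbf 1[x\in M(z)]\bigr)\,\mu(M(z)\setminus F)\le\bigl(1+\mathbf 1[x\in M(z)]\bigr)(1-b\zeta(z))\le2-g_x(z).$$
For fixed $z$, the average of $g_x(z)$ over $x\in F$ is
$$b\bigl(2\zeta^2+(1-\zeta)(3+\zeta)\bigr)=b\bigl(2+(1-\zeta)^2\bigr)\ge2b.$$
So some $x\in F$ satisfies $\int_{\Pi\setminus F}g_x\ge2b\,\mu(\Pi\setminus F)$.

Put $A=\Pi\setminus(F\cup M(x))$ and $\alpha=\mu(A)$. Then $\alpha\ge\sigma N-b-1\ge N/2$ and $\int_Ag_x\ge2b\alpha-4b$. Let $A_1$ consist of the vertices of $A$ that miss $x$.

The set $Q$ from Lemma 3 remains good when $x$ is added. Since $x\in F_\Pi$, we have $T(A,A_1)\le|Q|\le r-2$. Therefore
$$\alpha^2\le(r-2)(2\alpha-2b\alpha+4b).$$
Using $2(r-2)<N-1$ and $\alpha\ge N/2$, we obtain $\alpha\le(N-1)(1-b)+4b$. Hence $\sigma N\le\alpha+b+1\le N-b(N-6)$. ∎

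The second extension method is random. Fix disjoint sets $H,W\subseteq V$. For $z\in W$, define
$$a(z)=\mu(M(z)\cap H),\qquad q=e^{-5(1-a)/4},$$
$$\varphi=\tfrac52q,\qquad\psi=\tfrac52q^2,\qquad\gamma=\max\{\varphi/2,\ \varphi-\psi\}.$$
Here $2/7<q\le1$. We will use the inequality
$$a\gamma\ \le\ \frac\varphi2+\frac\psi7-\frac5{14}\ =\ \frac54q-\frac5{14}(1-q^2).\tag{3}$$

To prove it, note that $a=1+\frac45\ln q$. For $q\ge1/2$, inequality (3) says that $q\ln q+\frac5{14}(1-q^2)\le0$. This function is convex on $[1/2,1]$ and nonpositive at both ends. For $q\le1/2$, the tangent to $\ln q$ at $2/5$ gives $a\le2q-0.53$, and $\gamma=\frac52q(1-q)\le\frac58$. So $a\gamma\le\frac54q-0.33$, which suffices because $\frac5{14}(1-\frac4{49})<0.33$.

For a good set $C\subseteq H$, let $\varphi_C(z)$ equal $\varphi(z)$, $\psi(z)$ or $0$ according as $|M(z)\cap C|$ is $0$, $1$ or at least $2$. Then
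$$0\le\varphi(z)-\varphi_C(z)\le\gamma(z)\,|M(z)\cap C|.\tag{4}$$

**Lemma 7.** Suppose that $m(v)\le\xi N$ for all $v\in W$, and let $C\subseteq H$ be good. There is a random set $L\subseteq W$ such that $C\cup L$ is always good and, for every $S\subseteq W$, the variable $Y=|L\cap S|$ has these properties:

1. $\mathbb EY\ge\int_S\varphi_C-\frac52|C|$;
2. $Y$ is at most a Poisson variable of mean at most $\frac52\mu(S)$;
3. $\operatorname{Var}Y=O(N+\xi N^2)$, with an absolute implied constant.

*Proof.* Take a Poisson process on $(W\setminus M(C))\times[0,5/2]$ whose intensity is $\mu$ times Lebesgue measure. A point $(z,t)$ *survives* if both of the following hold:

- there is no point $(z',t')$ with $t'<t$ such that $z$ and $z'$ miss each other (this includes $z'=z$);
- the number of points $(z',t')$ with $z'\in M(z)$ and $z\notin M(z')$, plus $|M(z)\cap C|$, is at most $1$.

Let $L$ be the set of vertices carrying a surviving point. Each vertex carries at most one, and $C\cup L$ is good. Property 2 is immediate.

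Fix $z$. Among the vertices of $W\setminus M(C)$ missed by $z$, let those that also miss $z$ have mass $y$, and let the others have mass $x$. Then $x+y\le1-a(z)$. The two survival conditions are independent. Integrating the probability of the first over $t$ gives
$$\int_0^{5/2}e^{-yt}\,dt\ge\tfrac52e^{-5y/4}.$$
If $|M(z)\cap C|=1$, the second has probability $e^{-5x/2}$. If $M(z)\cap C=\emptyset$, it has probability
$$e^{-5x/2}(1+5x/2)\ge e^{-5x/4},$$
because $1+t\ge e^{t/2}$ on $[0,5/2]$. By the Mecke formula [8], $\Pr(z\in L)\ge\varphi_C(z)/\Delta$ for $z\in W\setminus M(C)$. As $\mu(M(C))\le|C|$, property 1 follows.

The Poincaré inequality for Poisson processes [8] bounds $\operatorname{Var}Y$ by the integral, against the intensity, of the expected squared change in $Y$ when one point is inserted. A point inserted at $v$ affects only points at vertices that miss $v$. Their number is Poisson with mean at most $\frac52m(v)$. Hence
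$$\operatorname{Var}Y=O\Bigl(\int_W(1+m^2)\Bigr)=O(N+\xi N^2).\qquad∎$$

## 4. Fractional tilings

A *perfect fractional tiling* assigns nonnegative weights to the good $r$-sets so that every vertex has total weight $1$.

If none exists, Farkas' lemma gives $u:V\to\mathbb R$ with
$$u(V)<0\qquad\text{and}\qquad u(K)\ge0\ \text{ for every good $r$-set }K.\tag{5}$$
In that case, order $V=\{v_1,\dots,v_n\}$ by nondecreasing $u$. The sets $\Pi_i=\{v_1,\dots,v_i\}$ are the *prefixes*.

**Proposition 8.** If $r\ge r_0$, $2r-3<N\le2r$ and $\Delta\ge100$, then there is a perfect fractional tiling.

*Proof.* Suppose that (5) holds. We construct a random good $r$-set $K$ such that
$$\mathbb E|K\cap\Pi|\ge\frac rN\,\mu(\Pi)\qquad\text{for every prefix }\Pi.\tag{6}$$
This contradicts (5), since it gives
$$\mathbb E\,u(K)=r\,u(v_n)-\sum_{i<n}\bigl(u(v_{i+1})-u(v_i)\bigr)\mathbb E|K\cap\Pi_i|\le\frac rn\,u(V)<0.$$

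Fix a small absolute constant $\eta>0$, and take $r$ large in terms of $\eta$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $r\to\infty$.

Let $U$ be the longest prefix of mass at most $0.9N$, and put $h_j=\eta^{-6-3j}$. For each $0\le j<\lceil1/\eta\rceil$, we construct a random good $r$-set $K$ with the following properties for every prefix $\Pi$ of mass $\tau=\sigma N$.

**(A)** If $\Pi\subseteq U$ and $\tau\notin(h_j,h_{j+1})$, then $\mathbb E|K\cap\Pi|\ge(p-O(\eta))\tau$.

**(B)** If $\Pi\supseteq U$, then $\mathbb E|K\cap\Pi|\ge r\sigma$.

Each prefix is excluded from (A) for at most one $j$. Since $p>1/2$ and $r/N=1/2+o(1)$, choosing $j$ uniformly at random then gives (6). So fix $j$.

**Step 1: choosing the first vertices.** Let $H$ be the union of $\{v\in U:m(v)>\eta^6N\}$ and the longest prefix of mass at most $h_j$. Then $1\le\mu(H)\le2h_j$. Put $W=U\setminus H$, so that $\mu(W)=(0.9-o(1))N$. Use the functions of Section 3 for this pair $H,W$, and define
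$$\beta=(\tfrac12+\eta)N,\qquad\Gamma=\int_W\varphi-\beta.$$
Since $\varphi>5/7$, we have $\Gamma\ge N/8$. Integrating (3), and using $\psi\le\varphi$, gives
$$\int_Wa\gamma\le\frac12\Bigl(\int_W\varphi-\frac N2\Bigr)+\frac17\Bigl(\int_W\psi-\frac N2\Bigr)+o(N)\le\Bigl(\frac9{14}+O(\eta)\Bigr)\Gamma.\tag{7}$$

For $v\in H$, set
$$s(v)=\frac1\Gamma\int_{\{z\in W:\ v\in M(z)\}}\gamma\ +\ \frac\eta{\mu(H)}.$$
Double counting and (7) give $\int_Hs=\Gamma^{-1}\int_Wa\gamma+\eta\le0.65$. Let $C$ be the random admissible set from Lemma 5. The last term in $s$ ensures that $|C|\le2h_j/\eta$.

For $S\subseteq W$, put $\kappa_S=\int_S(\varphi-\varphi_C)$. By (4),
$$\kappa_W\le\Gamma s(C),\qquad\mathbb E\kappa_S\le p\int_Sa\gamma.\tag{8}$$
In particular, (7) gives
$$\mathbb E\kappa_W\le0.323\,\Gamma.\tag{9}$$

Call $C$ *ordinary* if $\kappa_W\le\Gamma$, and *hard* otherwise. By (8), a hard set is a singleton. If a hard set occurs with positive probability, it follows that
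$$\Gamma<\int_W(\varphi-\psi)\le\frac58\mu(W)\le\frac9{16}N.\tag{10}$$
The first inequality in (10) says that $\int_W\psi<\beta$. In that case the first inequality in (7) gives $\int_Wa\gamma\le(\frac12+O(\eta))\Gamma$. Thus
$$\mathbb E\kappa_W\le0.251\,\Gamma\qquad\text{if }\Pr(C\text{ is hard})>0.\tag{11}$$
By Markov's inequality, $\Pr(C\text{ is hard})\le0.251$ in all cases.

**Step 2: completing $C$.** If $C=\{x\}$ is hard, let $K$ be a good $r$-set containing $x$ whose other vertices lie in the shortest possible prefix. Such a set exists by Lemma 6.

If $C$ is ordinary, take $L$ from Lemma 7 with $\xi=\eta^6$. If $|L|\ge r$, let $K$ consist of the first $r$ vertices of $C\cup L$. Otherwise let $K$ be any good $r$-set in $U$, which exists by Lemma 3.

Given an ordinary $C$, we have $\mathbb E|L|\ge\beta-o(N)$, while $r<N/2+3/2$. Chebyshev's inequality therefore gives
$$\Pr(|L|<r\mid C)=O(\eta^4).\tag{12}$$

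**Step 3: long and short prefixes.** Let $\mathcal F_\Pi$ be the event that $C=\{x\}$ is hard and $x\in F_\Pi$. For $\sigma\ge0.71$, Lemma 6 gives
$$\Pr(\mathcal F_\Pi)\le p\,\mu(F_\Pi)\le0.51(1-\sigma).\tag{13}$$
If $\Pi\supseteq U$, then $K\subseteq\Pi$ unless $\mathcal F_\Pi$ occurs. This proves (B).

If $\tau\le h_j$, then $\Pi\subseteq H$. Since $|C|<r$, we have $C\cap\Pi\subseteq K$ except on the event in (12). As $\mathbb E|C\cap\Pi|=p\tau$, property (A) holds for these prefixes.

**Step 4: the remaining prefixes.** Let $\Pi\subseteq U$ with $\tau\ge h_{j+1}$. Put $S=\Pi\setminus H$ and $\Phi=\int_S\varphi$. Both $\mu(H)$ and $|C|$ are $O(\eta^2\tau)$.

We first show that, for every ordinary $C$,
$$\mathbb E\bigl[|K\cap\Pi|\bigm|C\bigr]\ge\min\{N/2,\ \Phi-\kappa_S\}-O(\eta)\tau.\tag{14}$$
Condition on $C$ and let $Y=|L\cap S|$. Then $\mathbb EY\ge\Phi-\kappa_S-O(\eta^2\tau)$. Let $\mathcal B$ be the event that $|L|<r$ or $|Y-\mathbb EY|>\eta N$. By (12) and Lemma 7, it has probability $O(\eta^4)$. Outside $\mathcal B$ we have $|K\cap\Pi|\ge\min\{N/2,Y\}$.

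- If $\mathbb EY\le N/4$, then $Y\le N/2$ outside $\mathcal B$. Also $\mathbb E[Y\mathbf 1_{\mathcal B}]=O(\eta^2\tau)$, by Cauchy–Schwarz and property 2 of Lemma 7.
- If $\mathbb EY>N/4$, then $\tau\ge N/10$ by property 2. Outside $\mathcal B$ we have $|K\cap\Pi|\ge\min\{N/2,\mathbb EY\}-\eta N$.

In either case (14) follows. We now distinguish two cases according to $\Phi$.

*Case 1: $\Phi\le\beta$.* The minimum in (14) is at least $(\Phi-\kappa_S)/(1+2\eta)$. By (8) and the bound on the probability of a hard set,
$$\mathbb E\bigl[(\Phi-\kappa_S)\mathbf 1[C\text{ ordinary}]\bigr]\ge\int_S(0.749\,\varphi-p\,a\gamma).$$
By (3), the integrand is at least $1.246q+0.178(1-q^2)$. This function is increasing on $[2/7,1]$ and exceeds $0.51$ at $2/7$. Since $\mu(S)=(1-O(\eta))\tau$, property (A) follows.

*Case 2: $\Phi>\beta$.* Here $\tau>N/5$. Define the *loss*
$$\ell=\begin{cases}\max\{0,\ 1-2(\Phi-\kappa_S)/N\},&C\text{ ordinary},\\ \mathbf 1_{\mathcal F_\Pi},&C\text{ hard}.\end{cases}$$
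If $C$ is hard and $\ell=0$, then $|K\cap\Pi|\ge r-1\ge N/2-1$. Together with (14), this gives
$$\mathbb E|K\cap\Pi|\ge\frac N2(1-\mathbb E\ell)-O(\eta)\tau.$$
It therefore suffices to prove
$$\mathbb E\ell\le1-\sigma-0.002.\tag{15}$$

Put $\omega=5(0.9-\sigma)$. We claim that every ordinary $C$ satisfies
$$\ell\le\frac{\kappa_S}\Phi\qquad\text{and}\qquad\ell\le\omega\,\frac{\kappa_W}\Gamma.\tag{16}$$
The first bound holds because $\Phi\ge N/2$. For the second, let $\Phi'=\int_{W\setminus S}\varphi$. Then $\Phi'\le\omega N/2$, and $\Phi'=\Gamma+\beta-\Phi<\Gamma$. Hence
$$\frac N2-\Phi+\kappa_S\le\Phi'-\Gamma+\kappa_W\le\frac{\Phi'\kappa_W}\Gamma,$$
where the last step is $(\Gamma-\Phi')(\Gamma-\kappa_W)\ge0$. This proves (16).

Suppose first that $C$ is always ordinary. By (3), $a\gamma\le\varphi/2$. So (8), (9) and (16) give
$$\mathbb E\ell\le\min\{0.2505,\ 1.615(0.9-\sigma)\}.$$
The first term proves (15) for $\sigma\le0.747$, and the second proves it for $\sigma\ge0.747$.

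Suppose instead that $C$ is hard with positive probability. By (10), $\Gamma\le\frac98\Phi$. Hence $\ell\le\frac98\kappa_W/\Gamma$ for ordinary sets. This also holds for hard sets, since they have $\kappa_W>\Gamma$. By (11), $\mathbb E\ell<0.283$, which proves (15) for $\sigma\le0.71$.

For $0.71\le\sigma\le0.9$ we have $0\le\omega<1$. Both ordinary and hard sets then satisfy
$$\ell\le\omega\,\frac{\kappa_W}\Gamma+(1-\omega)\mathbf 1_{\mathcal F_\Pi}.$$
Write $y=1-\sigma$, so that $\omega=5y-\frac12$. By (11) and (13),
$$\mathbb E\ell\le0.251\,\omega+0.51\,y(1-\omega)=y-0.0235-2.55(y-0.2)^2.$$
This proves (15), and with it (A) and the proposition. ∎

**Proposition 9.** If $r\ge3$, $N=6r$ and $|V|$ is even, then there is a perfect fractional tiling.

*Proof.* Suppose that (5) holds. Let $U$ be the prefix of mass $3r$, and put $u_0=\max_Uu$. By Lemma 3, $U$ contains a good $r$-set, so $u_0\ge0$. The function $d=u_0-u$ is nonnegative on $U$, and
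$$\int_Ud\ge\int_Vd>6ru_0.$$

Restrict the system to $U$, so that now $m(v)\le3r$ and $\int_Um\le3r$. Call a good set $K\subseteq U$ *small* if $|K|\le r$ and $m(K)\le3r$.

Every small $K$ extends to a good $r$-set in $U$. To see this, let $A$ consist of the vertices of $U\setminus M(K)$ that miss at most one vertex of $K$, and let $A_0\subseteq A$ consist of those that miss none. Then
$$\mu(A)+\mu(A_0)\ge2(3r-|K|)-m(K)\ge3r-2|K|.$$
Apply Lemma 3 to $(A,A)$ or to $(A_0,\emptyset)$. It extends $K$ by at least $\max\{\mu(A)/2,\mu(A_0)\}\ge r-\frac23|K|$ vertices, as required. Hence $d(K)\le ru_0$ for every small $K$.

Put $w=d-u_0(1+2m/3)$ and $W=\{v\in U:w(v)>0\}$. A good subset of $W$ that is not small contains a small set $K'$ with $|K'|=r$ or $m(K')\ge3r/2$. Indeed, take one vertex with $m\ge3r/2$ if there is one, and otherwise add vertices one at a time. Such a $K'$ has $d(K')>ru_0$, which is impossible.

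So every good $K\subseteq W$ is small, and satisfies $w(K)\le ru_0$. Lemma 4 with $f=\lambda=1$ gives $\int_Ww\le ru_0$. Therefore $\int_Ud\le ru_0+3ru_0+2ru_0=6ru_0$, a contradiction. ∎

## 5. From fractional tilings to rainbow tilings

We use two standard results on $r$-uniform hypergraphs.

**Rounding (Kahn [6]).** For every $r$ and $\xi>0$ there is $\xi'>0$ with the following property. If a fractional matching has total weight $w$, and the edges containing any given pair of vertices have total weight at most $\xi'$, then there is a matching with at least $(1-\xi)w$ edges.

**Absorption (Lo and Markström [11, Lemma 1.1]).** Fix $r$, $i$ and $\xi>0$. There is $\xi'>0$ such that the following holds for hypergraphs of large order $n$. Suppose that for any two vertices $x,y$ there are at least $\xi n^{ir-1}$ sets $S$ of size $ir-1$ such that both $S+x$ and $S+y$ have perfect matchings. Then there is a set $Z$, of size at most $\xi n$ and divisible by $r$, such that $Z\cup Z'$ has a perfect matching whenever $Z'$ is disjoint from $Z$, $|Z'|\le\xi'n$ and $r$ divides $|Z'|$.

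Let $\theta=1/(2r-3)$ with $r\ge r_0$, or let $\theta=1/(6r)$ with $r\ge3$. Fix a small $\varepsilon>0$. Let $G$ have vertex set $V$ of large size $n$ divisible by $r$, and suppose that $\delta^c(G)\ge(1-\theta+\varepsilon)n$. We show that the hypergraph of rainbow copies of $K_r$ has a perfect matching. Implied constants may now depend on $r$ and $\varepsilon$.

### The system of $G$

For each vertex $v$ and each colour occurring between $1$ and $\sqrt n$ times at $v$, choose one edge $vw$ of that colour and draw an arc $v\to w$. Let $M(v)$ be the complement of the out-neighbourhood of $v$. Fewer than $\sqrt n$ colours are ignored at $v$, so $|M(v)|\le(\theta-\varepsilon/2)n$. Every good set spans a clique of $G$.

**Claim.** Each vertex $x$ lies in $O(n^{r-3/2})$ good $r$-sets that are not rainbow.

Consider two edges of the same colour in such a set. If they are disjoint, one of them avoids $x$ and carries an arc $v\to w$. If they meet at $v$, goodness implies that one of them carries an arc $v\to w$.

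If $w\ne x$, the other vertices leave $O(1)$ choices for $w$, because the arcs out of $v$ have distinct colours. If $w=x$, the edges are $vx$ and $vw'$, and given $v$ there are at most $\sqrt n$ choices for $w'$. This proves the claim.

### An absorbing set

Lemma 3 has a counting version. If $|A|\ge n/2$ and $T(A,A_1)\ge r-2+c$ for a constant $c>0$, then $A$ contains $\Omega(n^{r-1})$ good $(r-1)$-sets in which no vertex of $A_1$ misses another vertex.

Indeed, a uniformly random $t$-subset $A'\subseteq A$ satisfies
$$\mathbb E\,\frac1{T(A',A_1\cap A')}\le\frac1{T(A,A_1)}+\frac2t.$$
For a large constant $t$, Markov's inequality shows that $T(A',A_1\cap A')>r-2$ with probability bounded away from zero. Apply Lemma 3 to these samples and double count.

We next find a set $X\subseteq V$ with two properties:

1. for any $x,y\notin X$, there are $\Omega(n^{r-1})$ sets $Q$ such that $Q+x$ and $Q+y$ are both rainbow copies of $K_r$;
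2. for every $x\in V$, there are $\Omega(n^{r-1})$ sets $Q\subseteq V\setminus X$ such that $Q+x$ is a rainbow $K_r$.

For property 1, take $A=V\setminus(M(x)\cup M(y))$, and let $A_1$ consist of its vertices that miss $x$ or $y$. For property 2, take $A=V\setminus(M(x)\cup X)$ and $A_1=A$. By the claim and the counting version of Lemma 3, it suffices to show that $T(A,A_1)\ge r-2+c$ in each case.

If $\theta=1/(6r)$, take $\Delta=n/(6r)$ and $X=\emptyset$. In both cases $T(A,A_1)\ge(N-2)/2>r-1$.

If $\theta=1/(2r-3)$, take $\Delta=\max\{\theta-\varepsilon/2,\,1/(2r)\}\,n$. Then $N$ is a constant in $(2r-3,2r]$. Let $X=\{v:m(v)>N/4\}$, so that $h:=\mu(X)\le4$. In property 1 we have $\mu(A_1)\le N/2$, and so
$$T(A,A_1)\ge\frac{(N-2)^2}{3N/2}>r-1.$$
In property 2, let $\alpha=\mu(A)\ge N-1-h$. Each vertex of $X$ is missed by a subset of $A$ of mass at least $N/4-5\ge\alpha/5$. Hence $\int_A\mu(M(z)\cap A)\,dz\le\alpha(1-h/5)$, and
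$$T(A,A)\ge\frac{\alpha}{2(1-h/5)}\ge\frac{\alpha+h}2\ge\frac{N-1}2>r-2.$$
So both properties hold.

Now fix any two vertices $x,y$. By property 2, choose $\{x_1,\dots,x_{r-1}\}$ and $\{y_1,\dots,y_{r-1}\}$ outside $X$ that form rainbow cliques with $x$ and with $y$, respectively. By property 1, choose for each $k$ a set $Q_k$ that forms a rainbow $K_r$ with each of $x_k$ and $y_k$. There are $\Omega(n^{r^2-1})$ choices in which all these sets are disjoint and avoid $x,y$.

Their union $S$ has size $r^2-1$, and each such union arises $O(1)$ times. The set $S+x$ is tiled by $\{x,x_1,\dots,x_{r-1}\}$ and the cliques $Q_k+y_k$. The set $S+y$ is tiled symmetrically. The absorption lemma, with $i=r$ and $\xi$ small, gives a set $Z$ with $|Z|\le\varepsilon n/10$ and a corresponding constant $\xi'>0$.

### An almost perfect tiling

Let $V'=V\setminus Z$ and $n'=|V'|$. Let $P$ be a uniformly random $t$-subset of $V'$, where $t$ is a large even constant. Call $P$ *typical* if

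- $|M(v)\cap P|\le(\theta-\varepsilon/4)t$ for all $v\in P$, and
- every good $r$-subset of $P$ is rainbow.

By the hypergeometric tail bound and the claim, $P$ is typical with probability at least $1-\xi'/3$, provided that $t$ and then $n$ are large enough.

Every typical $P$ has a perfect fractional tiling $f_P$ by rainbow cliques. This follows from Proposition 8 with $\Delta=\max\{\theta-\varepsilon/4,\,1/(2r)\}\,t$, or from Proposition 9 with $\Delta=t/(6r)$. Put $f_P=0$ if $P$ is not typical, and let
$$f=\frac{n'}t\,\mathbb Ef_P.$$
Then $f$ is a fractional matching of total weight at least $(1-\xi'/3)n'/r$. Every pair of vertices has weight at most $(t-1)/(n'-1)$, which tends to zero.

By Kahn's theorem, disjoint rainbow copies of $K_r$ cover all but at most $\xi'n$ vertices of $V'$. The number of uncovered vertices is divisible by $r$, so $Z$ absorbs them. Thus $G$ has a perfect rainbow $K_r$-tiling, and $\delta_r\le1-\theta$. Together with the construction in Section 1, this proves Theorems 1 and 2. ∎

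## References

1. S. Chen and L. Li, *Vertex-disjoint rainbow odd cycles of prescribed lengths*, arXiv:2612.12595.
2. A. Czygrinow, L. DeBiasio, T. Molla and A. Treglown, *Tiling directed graphs with tournaments*, Forum Math. Sigma 6 (2018).
3. A. Czygrinow, T. Molla and B. Nagle, *Rainbow cliques in edge-colored graphs*, arXiv:2407.08098.
4. A. Czygrinow, T. Molla, B. Nagle and R. Oursler, *On odd rainbow cycles in edge-colored graphs*, European J. Combin. 94 (2021), 103316.
5. A. Girão, T. Kittipassorn and K. Popielarz, *Generalized majority colourings of digraphs*, Combin. Probab. Comput. 26 (2017).
6. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996), 149–157.
7. F. Knox and R. Šámal, *Linear bound for majority colourings of digraphs*, Electron. J. Combin. 25 (2018).
8. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017, Chapters 4 and 18.
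9. H. Li, *Rainbow $C_3$'s and $C_4$'s in edge-colored graphs*, Discrete Math. 313 (2013), 1893–1896.
10. X. Liu, B. Ning and Y. Tian, *Two conjectures on vertex-disjoint rainbow triangles*, arXiv:2510.01880.
11. A. Lo and K. Markström, *$F$-factors in hypergraphs via absorption*, Graphs Combin. 31 (2015), 679–712.
12. A. Lo and E. Williams, *Towards an edge-coloured Corrádi–Hajnal theorem*, arXiv:2408.10651.
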